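\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\B{\mathbb{B}}
\newcommand\eps{\varepsilon}
\newcommand\Capa{\operatorname{Cap}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cS{\mathcal{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{A short proof of the ramification of multiple Dirichlet eigenvalues in perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Abatangelo, L\'ena and Musolino described the leading term of every branch into which a multiple Dirichlet eigenvalue splits when a small hole is cut out of a planar domain. Their original statement has the right rates but, in general, the wrong coefficients, and they corrected it in 2026. We give a short, self-contained proof of the corrected theorem, coefficients included. Positivity of the resolvent difference reduces all the branches at once to capacities, with a relative error. A single test function then replaces the expansion of these capacities by layer potentials. We also identify exactly when the original coefficients are correct.

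\section{Introduction}

This note concerns the effect of a small hole on a multiple eigenvalue of the problem
\[
\begin{cases}
-\Delta u=\lambda u&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\]
where $\Omega\subseteq\R^d$, $d\ge2$, is open and bounded. We list the eigenvalues with multiplicity as $0<\lambda_1\le\lambda_2\le\cdots$.

Rauch and Taylor \cite{RT} showed that holes of small capacity move the spectrum only slightly. First-order expansions were found by Ozawa \cite{Oz}, Flucher \cite{Fl} and Courtois \cite{Co}, among others. For a simple eigenvalue with normalized eigenfunction $u$, Abatangelo, Felli, Hillairet and L\'ena \cite{AFHL} proved that the shift is equivalent to the $u$-capacity of the hole. This quantity was expanded for planar holes in \cite{ABLM}. Abstract approaches to domain perturbation are due to Kozlov \cite{Ko} and, recently, to Bisterzo, Ognibene, Roychowdhury and Siclari \cite{BORS}.

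For a multiple eigenvalue, different branches may converge at different rates. The main result of Abatangelo, L\'ena and Musolino \cite[Theorem 1.17]{ALM} gives a rate and a coefficient for each of them. \emph{As printed, that theorem is false}: the rates are right, but the coefficients need not be. Its authors pointed this out and proved the correct version in the corrigendum \cite{Corr}, which is the work closest to ours. Their proof transfers the problem to the unperturbed eigenspace by means of a perturbed spectral projector, and then analyzes a generalized matrix eigenvalue problem. The matrix entries come from the series expansions of \cite[Section 2]{ALM}, obtained through layer potentials.

We prove the corrected theorem without using any result of \cite{ALM} or \cite{Corr}. We also recover the original statement in every case in which it is true, and we sharpen the general reduction theorem \cite[Theorem 1.9]{ALM}. The convergent series for capacities in \cite[Theorem 1.13]{ALM} is not needed and is not reproved.

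\subsection{Functional setting and reduction to capacities}

All functions are real. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\Omega)$, and use one symbol for a quadratic form and its bilinear form. Functions in a space $H^1_0$ are extended by zero, and $H^1_0(\Omega)$ carries the scalar product
\[
q(f,g)\equiv\int_{\R^d}\nabla f\cdot\nabla g\,dx .
\]
For $K\subseteq\Omega$ compact and $u\in H^1_0(\Omega)$, the \emph{$u$-capacity} of $K$ is
\[
\Capa_\Omega(K,u)\equiv\min\{q(\varphi):\varphi-u\in H^1_0(\Omega\setminus K)\}.
\]
Taking $u\in C_c^\infty(\Omega)$ equal to $1$ near $K$ gives the usual capacity $\Capa_\Omega(K)$.

Let $\Capa_\Omega(K)=0$, and let the compact sets $K_\eps\subseteq\Omega$ \emph{concentrate} to $K$. This means that each neighborhood of $K$ contains $K_\eps$ for all small $\eps>0$. Let $\lambda_n^\eps$ be the Dirichlet eigenvalues of $\Omega_\eps\equiv\Omega\setminus K_\eps$. Let $V_\eps$ be the $q$-orthogonal projection of $H^1_0(\Omega)$ onto the orthogonal complement of $H^1_0(\Omega_\eps)$, and set
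\[
c_\eps(u)\equiv\Capa_\Omega(K_\eps,u)=q(V_\eps u).
\]

Fix an eigenvalue $\lambda_N=\dots=\lambda_{N+m-1}$ of multiplicity $m$, with eigenspace $E$. Eigenvalues of quadratic forms on subspaces of $E$ are taken relative to $\langle\cdot,\cdot\rangle$ and listed in non-decreasing order.

\begin{theorem}\label{t:red}
Let $c_1^\eps\le\dots\le c_m^\eps$ be the eigenvalues of $c_\eps$ on $E$. There are numbers $\delta_\eps\to0$ such that, for $1\le i\le m$,
\begin{equation}\label{e:red}
\lambda^\eps_{N+i-1}-\lambda_N=(1+O(\delta_\eps))\,c_i^\eps\qquad\text{as }\eps\to0^+.
\end{equation}
The same holds with $c_i^\eps$ replaced by the $i$-th eigenvalue $\mu_i^\eps$ of the form $r_\eps(u)\equiv c_\eps(u)-\lambda_N\|V_\eps u\|^2$ on $E$.
\end{theorem}

In particular $\lambda^\eps_{N+i-1}=\lambda_N+\mu_i^\eps+o(c_m^\eps)$, which is \cite[Theorem 1.9]{ALM}. There the error is measured against the largest branch. In \eqref{e:red} it is measured against the branch under consideration, so one application covers all the rates.

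\subsection{Planar holes and orders of vanishing}

For the main theorem we assume the following.
\begin{itemize}
\item[(A1)] $\Omega\subseteq\R^2$ is open, bounded and connected, and $0\in\Omega$.
\item[(A2)] $K_\eps=\eps\overline\omega$, where $\omega$ is a bounded domain of class $C^{1,\alpha}$, $0<\alpha<1$, with $0\in\omega$ and $\R^2\setminus\overline\omega$ connected.
\end{itemize}
These are the hypotheses of \cite{ALM,Corr}, without their conditions on $\partial\Omega$.

Eigenfunctions are analytic in $\Omega$. The first non-zero homogeneous term in the Taylor series at $0$ of $u\in E\setminus\{0\}$ is its \emph{principal part} $u_\#$, and the degree of $u_\#$ is the \emph{order} of $u$. We put $0_\#\equiv0$. The next statement is \cite[Proposition 1.10]{ALM}. Its short proof is in Appendix~\ref{a:order}.

\begin{prop}\label{p:order}
There is a unique $L^2$-orthogonal decomposition $E=E_1\oplus\dots\oplus E_p$ into non-zero subspaces, with integers $k_1>\dots>k_p\ge0$, such that every non-zero element of $E_j$ has order $k_j$.
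\end{prop}

We write $m_j\equiv\dim E_j$, denote by $u_j$ the component of $u\in E$ in $E_j$, and set
\[
P_u\equiv(u_1)_\#+\dots+(u_p)_\# .
\]
The map $u\mapsto P_u$ is linear, because on $E_j$ it extracts the Taylor term of degree $k_j$. It is injective, because the degrees $k_j$ are distinct. Moreover $P_u(0)=u(0)$.

For a polynomial $P$, let $U_P$ be the bounded continuous function on $\R^2$ which equals $P$ on $\overline\omega$ and is harmonic outside $\overline\omega$. The inversion $x\mapsto x/|x|^2$ turns this into a Dirichlet problem with $C^{1,\alpha}$ data in a bounded $C^{1,\alpha}$ domain. Such a problem has a unique solution, which is $C^{1,\alpha}$ up to the boundary \cite[Theorem 8.34]{GT}. Hence $U_P$ exists, depends linearly on $P$, is Lipschitz, and satisfies $\nabla U_P=O(|x|^{-2})$ at infinity. Thus
\[
\cQ(P)\equiv q(U_P)=\int_\omega|\nabla P|^2\,dx+\int_{\R^2\setminus\overline\omega}|\nabla U_P|^2\,dx
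\]
is a quadratic form on polynomials. It vanishes only on constants, and adding a constant to $P$ does not change it.

\begin{defn}\label{d:S}
Let $G(u)\equiv\cQ(P_u)+2\pi u(0)^2$ for $u\in E$. For $u\in E_j$, let
\[
\cS_j(u)\equiv\min\{G(u+w):w\in E_{j+1}\oplus\dots\oplus E_p\},
\]
where $w=0$ if $j=p$.
\end{defn}

If $G(u)=0$, then $P_u$ is constant and vanishes at $0$, so $u=0$. Therefore $G$ is positive definite, and so is each of the quadratic forms $\cS_j$, which are Schur complements of $G$. The rates will be
\[
\rho_0^\eps\equiv\frac1{|\log\eps|},\qquad \rho_k^\eps\equiv\eps^{2k}\quad(k\ge1).
\]

\begin{theorem}\label{t:main}
Assume (A1) and (A2), and let $0<\sigma_{j,1}\le\dots\le\sigma_{j,m_j}$ be the eigenvalues of $\cS_j$. For $1\le j\le p$ and $1\le\ell\le m_j$,
\begin{equation}\label{e:main}
\lambda^\eps_{N-1+m_1+\dots+m_{j-1}+\ell}=\lambda_N+\sigma_{j,\ell}\,\rho^\eps_{k_j}+o(\rho^\eps_{k_j})\qquad\text{as }\eps\to0^+.
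\end{equation}
\end{theorem}

This is \cite[Theorem 1]{Corr}, together with the values of the coefficients (see Remark~\ref{r:same}). The statement printed in \cite[Theorem 1.17]{ALM} has, in place of $\cS_j$, the restriction $\cQ_j$ of $G$ to $E_j$.

\begin{cor}\label{c:old}
Fix $j$. Formula \eqref{e:main} holds for all $\ell$ with the eigenvalues of $\cQ_j$ as coefficients if and only if
\begin{equation}\label{e:orth}
\cQ(u_\#,v_\#)=0\qquad\text{for all }u\in E_j\text{ and }v\in E_l\text{ with }1\le k_l<k_j .
\end{equation}
\end{cor}

Section~\ref{s:disk} shows that \eqref{e:orth} holds for a disk centered at $0$ and can fail for an off-center disk.

The proof has three short steps, and each has antecedents. In Section~\ref{s:cap} we find the limit of the rescaled capacities. Variational blow-up of capacities is a familiar method (see, e.g., \cite{FNO}); the point here is that a one-sided bound disposes of the interaction between the logarithmic and the power scales. In Section~\ref{s:pert} we prove Theorem~\ref{t:red}. Passing to the non-negative resolvent difference and absorbing its off-diagonal part is an argument we take from Pushnitski and Rozenblum \cite[Section 2]{PR}. They use it for Landau levels, credit its key element to Iwatsuka and Tamura, and refer also to Raikov and Warzel \cite{RW}. In Section~\ref{s:order} we separate the scales by a triangular change of variables. This is a block form of the Gram--Schmidt step in \cite{Corr}, and is classical for graded matrices (see Stewart and Zhang \cite{SZ}).

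\section{Asymptotic behavior of the rescaled capacities}\label{s:cap}

Assume (A1) and (A2). Let $\B_r$ be the open disk of center $0$ and radius $r$, and fix radii with
\[
\overline{\B_r}\subseteq\overline\omega\subseteq\B_R,\qquad \B_s\subseteq\Omega\subseteq\B_{s'} .
\]
Fix $\eta\in C_c^\infty(\B_R)$ equal to $1$ near $\overline\omega$. For $0<\eps<s/R$ and $f\in C^1(\overline{\B_R})$, define
\[
C_\eps(f)\equiv\Capa_{\eps^{-1}\Omega}(\overline\omega,\eta f).
\]
This is a non-negative quadratic form, and
\begin{equation}\label{e:bound}
C_\eps(f)\le q(\eta f)\le M\|f\|^2_{C^1(\overline{\B_R})}
\end{equation}
with $M$ independent of $\eps$. The Dirichlet integral in the plane is invariant under dilations, and $(1-\eta)u(\eps\,\cdot)\in H^1_0(\eps^{-1}\Omega\setminus\overline\omega)$ for $u\in E$. Hence
\begin{equation}\label{e:scale}
c_\eps(u)=C_\eps(u(\eps\,\cdot))\qquad\text{for }u\in E.
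\end{equation}
Recall that $\Capa_{\B_b}(\overline{\B_a})=2\pi/\log(b/a)$ for $0<a<b$. In particular a point has zero capacity, so Theorem~\ref{t:red} applies with $K=\{0\}$. By monotonicity of the capacity,
\begin{equation}\label{e:one}
\frac{2\pi}{\log(s'/(\eps r))}\le C_\eps(1)\le\frac{2\pi}{\log(s/(\eps R))},
\qquad\text{so}\qquad |\log\eps|\,C_\eps(1)\to2\pi .
\end{equation}

\begin{prop}\label{p:cap}
Let $P$ be a polynomial and $a\in\R$. If $f_\eps-a|\log\eps|^{1/2}\to P$ in $C^1(\overline{\B_R})$ as $\eps\to0^+$, then
\[
C_\eps(f_\eps)\to\cQ(P)+2\pi a^2 .
\]
\end{prop}

\begin{proof}
We first show that, for every polynomial $P$,
\begin{equation}\label{e:above}
C_\eps(P)\ge\cQ(P)\quad\text{for all }0<\eps<s/R,\qquad\text{and}\qquad C_\eps(P)\to\cQ(P).
\end{equation}
Write $U=U_P$, and call $\varphi$ \emph{admissible} if $\varphi-\eta P\in H^1_0(\eps^{-1}\Omega\setminus\overline\omega)$. Let $\zeta_\eps$ equal $1$ on $\B_R$, $0$ outside $\B_{s/\eps}$, and
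\[
\zeta_\eps(x)=\frac{\log(s/(\eps|x|))}{\log(s/(\eps R))}
\]
in between. Then $0\le\zeta_\eps\le1$, $\zeta_\eps\to1$ pointwise, and $q(\zeta_\eps)=2\pi/\log(s/(\eps R))\to0$. The function $\zeta_\eps U$ is admissible, since $\zeta_\eps U-\eta P$ is Lipschitz and vanishes outside $\eps^{-1}\Omega\setminus\overline\omega$. As $U$ is bounded and $\nabla U\in L^2(\R^2)$,
\begin{equation}\label{e:test}
\nabla(\zeta_\eps U)=\zeta_\eps\nabla U+U\nabla\zeta_\eps\to\nabla U\qquad\text{in }L^2(\R^2).
\end{equation}
Hence $\limsup C_\eps(P)\le\cQ(P)$.

Since $U$ is harmonic outside $\overline\omega$, every admissible $\varphi$ satisfies $q(U,\varphi)=q(U,\eta P)$. This number does not depend on $\eps$. Choosing $\varphi=\zeta_\eps U$ and using \eqref{e:test}, we see that it equals $q(U)$. Therefore $q(\varphi)-q(U)=q(\varphi-U)\ge0$ for every admissible $\varphi$, and \eqref{e:above} follows.

By \eqref{e:above}, $D_\eps\equiv C_\eps-\cQ$ is a non-negative quadratic form on polynomials, so $D_\eps^{1/2}$ is a seminorm. Put $a_\eps\equiv a|\log\eps|^{1/2}$. We have $D_\eps(P)\to0$ by \eqref{e:above}, and $D_\eps(a_\eps)=a_\eps^2C_\eps(1)\to2\pi a^2$ by \eqref{e:one}. The triangle inequality gives $D_\eps(P+a_\eps)\to2\pi a^2$. Since $\cQ$ ignores constants,
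\[
C_\eps(P+a_\eps)=\cQ(P)+D_\eps(P+a_\eps)\to\cQ(P)+2\pi a^2 .
\]
Finally, $C_\eps(f_\eps-P-a_\eps)\to0$ by \eqref{e:bound}, and the triangle inequality for $C_\eps^{1/2}$ concludes the proof.
\end{proof}

\section{Perturbation of eigenvalues}\label{s:pert}

We need one abstract estimate, a finite-multiplicity version of \cite[Proposition 2.2]{PR}. It is proved in Appendix~\ref{a:pos} by two applications of the min-max principle. For a compact operator $A\ge0$, let $\tau_1(A)\ge\tau_2(A)\ge\cdots$ be its eigenvalues.

\begin{prop}\label{p:pos}
Let $T$ and $W$ be compact self-adjoint operators on a Hilbert space, with $T$ injective and $0\le W\le T$. Let $\tau=\tau_N(T)=\dots=\tau_{N+m-1}(T)$ have multiplicity $m$ and eigenspace $E$, and let $\gamma$ be its distance to the rest of the spectrum of $T$. Let $b_1\le\dots\le b_m$ be the eigenvalues on $E$ of the form $b(f)\equiv\langle Wf,f\rangle$. If $\|W\|\le\gamma/4$, then
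\[
\big|\tau-\tau_{N+i-1}(T-W)-b_i\big|\le\frac{2\|W\|}{\gamma}\,b_i\qquad\text{for }1\le i\le m.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:red}]
Define $T:L^2(\Omega)\to H^1_0(\Omega)$ by $q(Tf,\varphi)=\langle f,\varphi\rangle$ for all $\varphi\in H^1_0(\Omega)$. It is the adjoint of the compact embedding of $H^1_0(\Omega)$ in $L^2(\Omega)$, hence compact. Set $W_\eps\equiv V_\eps T$. The function $Tf-W_\eps f$ is the projection of $Tf$ onto $H^1_0(\Omega_\eps)$, so it solves $-\Delta v=f$ in $\Omega_\eps$ with Dirichlet conditions. Thus, as operators on $L^2(\Omega)$, both $T$ and $T-W_\eps$ are compact, self-adjoint and non-negative, $T$ is injective, and
\[
\tau_n(T)=1/\lambda_n,\qquad\tau_n(T-W_\eps)=1/\lambda_n^\eps .
\]
Moreover,
\begin{equation}\label{e:W}
\langle W_\eps f,f\rangle=q(V_\eps Tf,Tf)=c_\eps(Tf)\ge0 .
\end{equation}

Let $\delta_\eps$ be the norm of $W_\eps$ on $L^2(\Omega)$. We claim that $\delta_\eps\to0$. Since $\Capa_\Omega(K)=0$, there are $\eta_n\in C_c^\infty(\Omega)$, equal to $1$ near $K$, with $q(\eta_n)\to0$. For $\varphi\in C_c^\infty(\Omega)$ we have $(1-\eta_n)\varphi\to\varphi$ in $H^1_0(\Omega)$, so $C_c^\infty(\Omega\setminus K)$ is dense in $H^1_0(\Omega)$. Each element of this dense set is annihilated by $V_\eps$ for small $\eps$. Hence the projections $V_\eps$ tend to $0$ strongly. As $T$ is compact, $V_\eps T\to0$ in norm, which proves the claim.

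For $u\in E$ we have $Tu=u/\lambda_N$, so \eqref{e:W} gives $\langle W_\eps u,u\rangle=c_\eps(u)/\lambda_N^2$. By Proposition~\ref{p:pos},
\[
\frac1{\lambda_N}-\frac1{\lambda^\eps_{N+i-1}}=(1+O(\delta_\eps))\,\frac{c_i^\eps}{\lambda_N^2}.
\]
Since $c_i^\eps/\lambda_N^2\le\delta_\eps$, this first yields $\lambda^\eps_{N+i-1}=\lambda_N+O(\delta_\eps)$. Multiplying by $\lambda_N\lambda^\eps_{N+i-1}$ then yields \eqref{e:red}.

For the last assertion, let $u\in E$ and $f=V_\eps u$. By \eqref{e:W},
\[
\|f\|^2=q(V_\eps u,Tf)=q(V_\eps u,V_\eps Tf)\le c_\eps(u)^{1/2}\,\delta_\eps^{1/2}\,\|f\| .
\]
So $(1-\lambda_N\delta_\eps)c_\eps\le r_\eps\le c_\eps$ on $E$, and $\mu_i^\eps=(1+O(\delta_\eps))c_i^\eps$ by the min-max principle.
\end{proof}

\section{The role of the order of vanishing}\label{s:order}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Theorem~\ref{t:red}, it suffices to find equivalents of the eigenvalues of $c_\eps$ on $E$. Let $A_\eps:E\to E$ act on $E_j$ as multiplication by $(\rho^\eps_{k_j})^{-1/2}$, and let $u\in E$. By Taylor's formula, the following limits hold in $C^1(\overline{\B_R})$:
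\[
\eps^{-k_j}u_j(\eps\,\cdot)\to(u_j)_\#\ \text{ if }k_j\ge1,\qquad
|\log\eps|^{1/2}\big(u_j(\eps\,\cdot)-u_j(0)\big)\to0\ \text{ if }k_j=0 .
\]
Summing, we get $(A_\eps u)(\eps\,\cdot)-u(0)|\log\eps|^{1/2}\to P_u-u(0)$. By \eqref{e:scale} and Proposition~\ref{p:cap}, $c_\eps(A_\eps u)\to G(u)$. Since $E$ has finite dimension and $G$ is positive definite, polarization gives
\begin{equation}\label{e:unif}
c_\eps(A_\eps u)=(1+o(1))\,G(u)\qquad\text{uniformly in }u\in E .
\end{equation}

For $u\in E_j$, let $Lu\equiv u+w$, where $w$ is the minimizer in Definition~\ref{d:S}. Thus $-w$ is the $G$-orthogonal projection of $u$ onto $E_{j+1}\oplus\dots\oplus E_p$. Extend $L$ linearly to $E$. The space $LE_j$ is $G$-orthogonal to $E_{j+1}\oplus\dots\oplus E_p$, which contains $LE_l$ for all $l>j$. Hence
\begin{equation}\label{e:diag}
G(Lu)=\sum_{j=1}^p\cS_j(u_j)\qquad\text{for }u\in E .
\end{equation}
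The map $L_\eps\equiv A_\eps LA_\eps^{-1}$ tends to the identity, because for $u\in E_j$ and $w$ as above,
\[
L_\eps u=u+\sum_{l>j}\big(\rho^\eps_{k_j}/\rho^\eps_{k_l}\big)^{1/2}w_l\to u .
\]
Applying \eqref{e:unif} to $LA_\eps^{-1}u$ and then \eqref{e:diag} to $A_\eps^{-1}u$, we obtain, uniformly in $u\in E\setminus\{0\}$,
\[
\frac{c_\eps(L_\eps u)}{\|L_\eps u\|^2}=(1+o(1))\,\frac{\sum_{j}\rho^\eps_{k_j}\cS_j(u_j)}{\|u\|^2}.
\]
The $E_j$ are $L^2$-orthogonal, so the form $\sum_j\rho^\eps_{k_j}\cS_j(u_j)$ has the eigenvalues $\sigma_{j,\ell}\,\rho^\eps_{k_j}$. For small $\eps$ these are non-decreasing in the lexicographic order of $(j,\ell)$. Since $L_\eps$ is bijective, the min-max principle gives
\[
c^\eps_{m_1+\dots+m_{j-1}+\ell}=(1+o(1))\,\sigma_{j,\ell}\,\rho^\eps_{k_j}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:old}]
We have $\cS_j\le\cQ_j$. Comparing traces, the two forms have the same eigenvalues if and only if they are equal. This happens if and only if the minimizer in Definition~\ref{d:S} is always $0$, that is, $G(u,v)=0$ for $u\in E_j$, $v\in E_l$ and $l>j$. For such functions $u(0)=0$, so $G(u,v)=\cQ(u_\#,v_\#)$. This vanishes automatically when $k_l=0$.
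\end{proof}

\begin{rem}\label{r:same}
{\rm If $k_p=0$, then $E_p$ is spanned by one normalized function $u$, and $\sigma_{p,1}=2\pi u(0)^2$, as in \cite{Corr}. For the other branches, \cite[Section 4]{Corr} takes the matrix $A$ of $G$ on the sum of the $E_j$ with $k_j\ge1$, in an adapted orthonormal basis. It writes $\Lambda^TA\Lambda=D$, with $D$ diagonal and $\Lambda$ unit lower triangular. The coefficients are then the eigenvalues of $D_j\xi=\mu\Lambda_j^T\Lambda_j\xi$, where $D_j$ and $\Lambda_j$ are the diagonal blocks.

These are our $\sigma_{j,\ell}$. Indeed, $x^TAx=\sum_ly_l^TD_ly_l$ with $y=\Lambda^{-1}x$. If $x_l=0$ for $l<j$, then $y_l=0$ for $l<j$ and $y_j=\Lambda_j^{-1}x_j$, while the later $y_l$ vary freely with the later $x_l$. So $\cS_j$ has the matrix $\Lambda_j^{-T}D_j\Lambda_j^{-1}$.}
\end{rem}

\section{Different vanishing orders: the case of circular holes}\label{s:disk}

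This section is not needed for the proofs above. It lets the reader check that the original coefficients must be corrected.

Let $\omega$ be a disk of radius $1$, and let $(\varrho,\vartheta)$ be polar coordinates about its center. For $P=\varrho^k\cos(k\vartheta+\phi)$ with $k\ge1$, we have $U_P=\varrho^{-k}\cos(k\vartheta+\phi)$ outside $\omega$. Hence $\cQ(P)=2\pi k$, and such polynomials of different degrees are $\cQ$-orthogonal. Principal parts of eigenfunctions are harmonic, as the lowest-order terms of $\Delta u=-\lambda_Nu$ show. So \eqref{e:orth} holds when the center of $\omega$ is $0$.

Now let $z_1<z_2$ be the first two positive zeros of the Bessel function $J_1$, and put $r_0\equiv z_1/z_2$. Let $\Omega$ be the unit disk centered at $(-r_0,0)$, with polar coordinates $(r,\theta)$ about that point. The eigenvalue $\lambda_N=z_2^2$ is double, since Bessel functions of distinct non-negative integer orders have no common positive zero \cite[\S15.28]{Wa}. For a suitable constant $\nu$, an orthonormal basis of $E$ is
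\[
u=\nu J_1(z_2r)\sin\theta,\qquad v=\nu J_1(z_2r)\cos\theta .
\]
The origin lies on the nodal circle $r=r_0$. With $\beta\equiv\nu z_2J_1'(z_1)\ne0$, the principal parts are
\[
u_\#=\frac\beta{r_0}\,x_1x_2,\qquad v_\#=\beta x_1 .
\]
Thus $E_1=\R u$, $E_2=\R v$, $k_1=2$ and $k_2=1$.

Let $\omega$ be the unit disk centered at $(0,a)$, with $0\le a<1$. Then $x_1=\varrho\cos\vartheta$ and $x_1x_2=\frac12\varrho^2\sin2\vartheta+a\varrho\cos\vartheta$. Consequently
\[
\cQ_1(u)=\frac{\pi\beta^2}{r_0^2}\,(1+2a^2),\qquad \cS_1(u)=\frac{\pi\beta^2}{r_0^2}.
\]
Theorem~\ref{t:main} gives $\lambda_N^\eps-\lambda_N\sim\pi\beta^2r_0^{-2}\eps^4$, whereas \cite[Theorem 1.17]{ALM} has the extra factor $1+2a^2$.

Symmetry confirms that the coefficient cannot depend on $a$. A rotation of $\Omega$ about its center moves the center $(0,\eps a)$ of the hole to a point at distance $O(\eps^2)$ from $0$. The rotated hole lies between two disks centered at $0$ with radii $\eps\pm O(\eps^2)$. By domain monotonicity, the leading term of $\lambda_N^\eps-\lambda_N$ is the same as for $a=0$.

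\appendix

\section{Decomposition of the eigenspace by order}\label{a:order}

\begin{proof}[Proof of Proposition \ref{p:order}]
Let $F_k$ consist of the $u\in E$ whose derivatives of order less than $k$ vanish at $0$. Then $E=F_0\supseteq F_1\supseteq\cdots$. These spaces have zero intersection, because eigenfunctions are analytic and $\Omega$ is connected. So $F_k=\{0\}$ for large $k$, and $E$ is the orthogonal sum of the spaces $F_k\cap F_{k+1}^\perp$. A non-zero element of $F_k\cap F_{k+1}^\perp$ has order exactly $k$. Listing the non-zero summands by decreasing $k$ gives the decomposition.

Conversely, in any decomposition as in the statement, $F_k$ is the sum of the $E_j$ with $k_j\ge k$. This forces $E_j=F_{k_j}\cap F_{k_j+1}^\perp$.
\end{proof}

\section{Lemma on non-negative perturbations}\label{a:pos}

\begin{proof}[Proof of Proposition \ref{p:pos}]
We may assume $W\ne0$. Put $t\equiv2\|W\|/\gamma\le1/2$. Write each vector as $f=u+w$, with $u\in E$ and $w\perp E$. Since $b\ge0$, the Cauchy--Schwarz inequality gives
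\[
2|b(u,w)|\le t\,b(u)+t^{-1}b(w)\le t\,b(u)+\tfrac12\gamma\|w\|^2 .
\]
As $0\le b(w)\le\frac14\gamma\|w\|^2$, it follows that
\begin{equation}\label{e:key}
|b(f)-b(u)|\le t\,b(u)+\tfrac34\gamma\|w\|^2 .
\end{equation}
Choose an orthonormal basis with $Te_n=\tau_n(T)e_n$, such that $e_N,\dots,e_{N+m-1}$ diagonalize $b$ on $E$ with eigenvalues $b_1,\dots,b_m$. Fix $n=N+i-1$, and note that $\langle Tf,f\rangle=\tau\|u\|^2+\langle Tw,w\rangle$.

If $f$ is in the span of $e_1,\dots,e_n$, then $b(u)\le b_i\|u\|^2$ and $\langle Tw,w\rangle\ge(\tau+\gamma)\|w\|^2$. By \eqref{e:key},
\[
\langle(T-W)f,f\rangle\ge\big(\tau-(1+t)b_i\big)\|u\|^2+\big(\tau+\tfrac14\gamma\big)\|w\|^2\ge\big(\tau-(1+t)b_i\big)\|f\|^2 .
\]
If $f$ is orthogonal to $e_1,\dots,e_{n-1}$, then $b(u)\ge b_i\|u\|^2$ and $\langle Tw,w\rangle\le(\tau-\gamma)\|w\|^2$. By \eqref{e:key}, and because $b_i\le\|W\|\le\gamma/4$,
\[
\langle(T-W)f,f\rangle\le\big(\tau-(1-t)b_i\big)\|u\|^2+\big(\tau-\tfrac14\gamma\big)\|w\|^2\le\big(\tau-(1-t)b_i\big)\|f\|^2 .
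\]
The first subspace has dimension $n$ and the second has codimension $n-1$. The min-max principle therefore gives
\[
\tau-(1+t)b_i\le\tau_n(T-W)\le\tau-(1-t)b_i .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABLM} L. Abatangelo, V. Bonnaillie-No\"el, C. L\'ena, P. Musolino, Asymptotic behavior of $u$-capacities and singular perturbations for the Dirichlet-Laplacian, \emph{ESAIM Control Optim. Calc. Var.} 27 (2021), S25.

\bibitem{AFHL} L. Abatangelo, V. Felli, L. Hillairet, C. L\'ena, Spectral stability under removal of small capacity sets and applications to Aharonov--Bohm operators, \emph{J. Spectr. Theory} 9 (2019), 379--427.

\bibitem{ALM} L. Abatangelo, C. L\'ena, P. Musolino, Ramification of multiple eigenvalues for the Dirichlet-Laplacian in perforated domains, \emph{J. Funct. Anal.} 283 (2022), 109718; arXiv:2110.04602.

\bibitem{Corr} L. Abatangelo, C. L\'ena, P. Musolino, Corrigendum to ``Ramification of multiple eigenvalues for the Dirichlet-Laplacian in perforated domains'', arXiv:2606.03996 (2026).

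\bibitem{BORS} A. Bisterzo, R. Ognibene, P. Roychowdhury, G. Siclari, On the stability of eigenvalues of varying bilinear forms in abstract Hilbertian settings and applications, arXiv:2608.16788 (2026).

\bibitem{Co} G. Courtois, Spectrum of manifolds with holes, \emph{J. Funct. Anal.} 134 (1995), 194--221.

\bibitem{FNO} V. Felli, B. Noris, R. Ognibene, Eigenvalues of the Laplacian with moving mixed boundary conditions: the case of disappearing Dirichlet region, \emph{Calc. Var. Partial Differential Equations} 60 (2021), 12.

\bibitem{Fl} M. Flucher, Approximation of Dirichlet eigenvalues on domains with small holes, \emph{J. Math. Anal. Appl.} 193 (1995), 169--199.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{Ko} V. Kozlov, Domain dependence of eigenvalues of elliptic type operators, \emph{Math. Ann.} 357 (2013), 1509--1539; arXiv:1203.2093.

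\bibitem{Oz} S. Ozawa, Singular variation of domains and eigenvalues of the Laplacian, \emph{Duke Math. J.} 48 (1981), 767--778.

\bibitem{PR} A. Pushnitski, G. Rozenblum, Eigenvalue clusters of the Landau Hamiltonian in the exterior of a compact domain, \emph{Doc. Math.} 12 (2007), 569--586; arXiv:0707.4297.

\bibitem{RW} G. D. Raikov, S. Warzel, Quasi-classical versus non-classical spectral asymptotics for magnetic Schr\"odinger operators with decreasing electric potentials, \emph{Rev. Math. Phys.} 14 (2002), 1051--1072.

\bibitem{RT} J. Rauch, M. Taylor, Potential and scattering theory on wildly perturbed domains, \emph{J. Funct. Anal.} 18 (1975), 27--59.

\bibitem{SZ} G. W. Stewart, G. Zhang, Eigenvalues of graded matrices and the condition numbers of a multiple eigenvalue, \emph{Numer. Math.} 58 (1991), 703--712.

\bibitem{Wa} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

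\end{thebibliography}

\end{document}
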